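\documentclass{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Trans}{Trans}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Isometry groups of infinite translation surfaces]{A short proof of the trichotomy for isometry groups of infinite translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artigiani, Randecker, Sadanand, Valdez, and Weitze-Schmith\"usen determined the isometry groups of translation structures on an infinite-type surface without planar ends. Depending on the surface, they are exactly the countable, the virtually cyclic, or the finite groups. We give a short, self-contained proof. The restrictions come from the dynamics of a properly discontinuous action on the space of ends, and all the examples come from gluing square tori along a graph.
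\end{abstract}

\maketitle

\section{Introduction}

A surface has \emph{infinite type} when no finite set generates its fundamental group. Away from a discrete set of cone points, a \emph{translation structure} models a surface on the Euclidean plane, with translations as changes of coordinates. On a closed surface of genus at least two, such a structure $M$ has a finite isometry group $\Isom(M)$, of order bounded in terms of the genus. In infinite genus there is no such bound, and one is led to the following question.

\begin{question}
Which abstract groups occur as $\Isom(M)$ when $M$ ranges over the translation structures on a fixed surface $S$ of infinite type?
\end{question}

Let $E(S)$ be the space of ends of $S$, and let $E^g(S)$ consist of the ends accumulated by genus. When $E(S)=E^g(S)$, the question was answered by Artigiani, Randecker, Sadanand, Valdez, and Weitze-Schmith\"usen~\cite{ARSVW}, who built on the work of Aougab, Patel, and Vlamis~\cite{APV} on hyperbolic metrics. The purpose of this note is to give a simpler proof of their theorem.

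\subsection{Statement of the results}

The answer involves self-similar end spaces, due to Mann and Rafi~\cite{MR}, and translatable surfaces, due to Schaffer-Cohen~\cite{SC}. Both notions are recalled in Section~\ref{sec:top}, in the form used in~\cite{ARSVW}. Finite groups count as countable and as virtually cyclic.

\begin{theorem}[{\cite[Theorem~1.2]{ARSVW}}]\label{thm:main}
Let $S$ be a surface of infinite type with $E(S)=E^g(S)$. Up to isomorphism, the isometry groups of the translation structures on $S$ are exactly
\begin{enumerate}
\item the countable groups, if $E(S)$ is self-similar;
\item the virtually cyclic groups, if $E(S)$ is not self-similar and $S$ is translatable;
\item the finite groups, otherwise.
\end{enumerate}
\end{theorem}

We deduce this from three statements, in which $S$ is as in Theorem~\ref{thm:main}. The first gives the restrictions in cases (2) and (3) at once.

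\begin{theorem}\label{thm:restriction}
Suppose that $E(S)$ is not self-similar and that an infinite group $G$ acts properly discontinuously on $S$. Then $S$ is translatable and $G$ is virtually cyclic.
\end{theorem}

The other two give the examples. A \emph{blueprint} for a group $G$ is an infinite, connected, locally finite simple graph on which $G$ acts by automorphisms, freely on the vertices.

\begin{theorem}\label{thm:blueprint}
A group $G$ has a blueprint with end space homeomorphic to $E(S)$ in each of these cases:
\begin{enumerate}
\item $G$ is countably infinite and $E(S)$ is self-similar;
\item $G$ is infinite and virtually cyclic, and $S$ is translatable;
\item $G$ is finite.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:surface}
For every blueprint $\Gamma$ for $G$, there is a translation surface $M$ with $E^g(M)=E(M)\cong E(\Gamma)$ and $\Isom(M)\cong G$.
\end{theorem}

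\subsection{Previous results}

In~\cite{ARSVW}, the restrictions are obtained by first sorting the surfaces. The structure of the maximal ends for the Mann--Rafi order~\cite[Propositions~4.7 and~4.8]{MR} shows that $E(S)$ is self-similar or doubly pointed, or that $S$ has a non-displaceable subsurface of finite type. In the doubly pointed case, the argument of~\cite[Theorem~4.13]{APV} shows that the group is virtually cyclic, and a further argument relates elements of infinite order to translatability.

The examples in~\cite{ARSVW} come from separate constructions for the three kinds of groups, each with its own identification of the surface. They rely on the end-grafting construction and on the equivalence of self-similarity with radial symmetry~\cite[Theorem~5.2]{APV}. A second route for countable and finite groups, given in~\cite[Sections~4.2 and~4.3]{ARSVW}, takes the hyperbolic examples of~\cite{APV} as input and pulls back a holomorphic form from their quotients. Hidalgo and Morales~\cite{HM} also start from~\cite{APV} to realize countably infinite groups by square-tiled surfaces with one end. Related constructions have recently been used for hyperbolic surfaces with discrete length spectrum~\cite{FF} and for dilation surfaces~\cite{Mol}.

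\subsection{Methods}

There are two simplifications. First, we do not sort the surfaces. An infinite group acting properly discontinuously singles out ends by itself, and unless it preserves the two ends of a topological translation, it exhibits the self-similarity of $E(S)$. The Mann--Rafi order, doubly pointed end spaces, and non-displaceable subsurfaces are therefore not needed. Second, our vertex surfaces are compact. All ends are then read off from a graph, they are automatically accumulated by genus, and one flat construction serves for all groups.

Apart from basic facts about ends, we quote only the classification of surfaces, the uniformization theorem with elementary properties of Fuchsian groups, and the fact that infinite virtually cyclic groups have two ends. No result of~\cite{ARSVW}, \cite{APV}, or~\cite{MR} is used.

Several ideas are borrowed. Gluing surfaces along a Cayley graph appears in~\cite{All,PSV,APV}. The use of slits, and of a special cone point to exclude unwanted isometries, follows~\cite{ARSVW}. The dynamics of proper actions on ends goes back to Freudenthal~\cite{Fre} and Hopf~\cite{Hop}, and to Halin~\cite{Hal} for graphs. Our dynamical arguments are standard for convergence groups, see~\cite{Tuk} and~\cite[Corollary~3.10]{HW}. Lemma~\ref{lem:absorb} is an Eilenberg swindle, of a kind familiar from the study of stable ends~\cite{MR,Vla,BDR}. Lemma~\ref{lem:selfsimilar} reproves the part of~\cite[Theorem~5.2]{APV} that we need, and Lemma~\ref{lem:translatable} is a version of decompositions in~\cite{SC} and~\cite[Section~2.2]{ARSVW}.

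\subsection{Organization of the paper}

Section~\ref{sec:top} proves the lemmas on ends, and Section~\ref{sec:geo} recalls what is needed about translation surfaces. The four theorems are proved in Section~\ref{sec:proofs}.

\section{Topological preliminaries}\label{sec:top}

Surfaces are connected, orientable, second countable, and without boundary. We write $\N=\{0,1,\dots\}$.

Let $X$ be a surface or a connected, locally finite graph. A subset of $X$ is \emph{unbounded} if its closure is not compact. An \emph{end} of $X$ chooses, compatibly with inclusions, an unbounded component of the complement of each compact set. For such a component $U$, let $U^*$ be the set of ends that choose it; we say that $U$ \emph{faces} these ends. The sets $U\cup U^*$ with $e\in U^*$ form a neighborhood basis of the end $e$ in a compact metrizable space $X\cup E(X)$, to which all homeomorphisms of $X$ extend. The subspace $E(X)$ is compact and has a basis of clopen sets. An end of a surface is \emph{accumulated by genus} if every component facing it has positive genus. We use the following case of the classification of surfaces.

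\begin{theorem}[Ker\'ekj\'art\'o, Richards~\cite{Ric}]\label{thm:classification}
Two non-compact surfaces, all of whose ends are accumulated by genus, are homeomorphic if their end spaces are homeomorphic.
\end{theorem}

From now on, $S$ is as in Theorem~\ref{thm:main} and $E=E(S)\neq\emptyset$. We will often use the uniqueness of the one-point compactification: for compact Hausdorff spaces $Z\ni z$ and $Z'\ni z'$,
\begin{equation}\label{eq:onepoint}
Z\setminus\{z\}\cong Z'\setminus\{z'\}\quad\Longrightarrow\quad Z\cong Z'.
\end{equation}

\subsection{Self-similar end spaces}

A \emph{copy} of a compact space $C$ is an open subset homeomorphic to $C$. The space $C$ may be empty.

\begin{definition}
The space $E$ is \emph{self-similar} if every finite partition of $E$ into clopen sets has a member that contains a copy of $E$.
\end{definition}

Let $z$ be a point of a compact metric space $Z$. We say that $C$ \emph{recurs at $z$} if every neighborhood of $z$ contains a copy of $C$ that avoids $z$.

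\begin{lemma}\label{lem:absorb}
If $Y$ is a countable disjoint union of compact spaces that recur at $z$, then $Z\setminus\{z\}\cong (Z\setminus\{z\})\sqcup Y$.
\end{lemma}

\begin{proof}
List the summands of $Y$ in a sequence in which each appears infinitely often. Inductively choose a copy $D_k\subset Z\setminus\{z\}$ of the $k$-th term, within distance $2^{-k}$ of $z$ and disjoint from the earlier copies. This is possible because the earlier copies form a compact set that avoids $z$. The sets $D_k$ accumulate only at $z$, so their union is clopen in $Z\setminus\{z\}$. Hence $Z\setminus\{z\}\cong R\sqcup(\N\times Y)$ for some space $R$, and one more summand $Y$ does not change the homeomorphism type.
\end{proof}

\begin{lemma}\label{lem:selfsimilar}
The space $E$ is self-similar if and only if there is a point $x\in E$ each of whose neighborhoods contains a copy of $E$. For such a point, $X=E\setminus\{x\}$ is a disjoint union of clopen subsets $C_0,C_1,\dots$ of $E$, and $X\cong\N\times X$.
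\end{lemma}

\begin{proof}
If $x$ exists, then in any clopen partition the member containing $x$ contains a copy of $E$. If not, compactness gives a finite cover by clopen sets containing no copy of $E$, and we refine it to a partition.

Given $x$, let the $C_n$ be the successive differences of a decreasing basis of clopen neighborhoods of $x$ that starts with $E$. We claim that $C_n$ recurs at $x$. Let $W$ be an open neighborhood of $x$ and $f\colon E\to W$ an open embedding. If $f(x)=x$, then $f(C_n)$ avoids $x$. Otherwise $f^{-1}(W\setminus\{x\})$ is a neighborhood of $x$. It contains a copy of $E$, and hence one of $C_n$, which $f$ carries into $W\setminus\{x\}$. This proves the claim, and Lemma~\ref{lem:absorb} gives $X\cong X\sqcup(\N\times X)\cong\N\times X$.
\end{proof}

\subsection{Translatable surfaces}

For subsets $A_n$ of $S\cup E$, we write $A_n\to a$ if each neighborhood of $a$ contains all but finitely many $A_n$.

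\begin{definition}
A homeomorphism $t$ of $S$ is a \emph{topological translation} if there are ends $a\neq b$ with $t^n\alpha\to a$ and $t^{-n}\alpha\to b$ for all closed curves $\alpha$. If such a $t$ exists, $S$ is \emph{translatable}.
\end{definition}

The letter $K$ will always denote a compact connected subsurface of $S$, with boundary. Every compact set lies in some $K$. If $V$ is a component of $S\setminus K$, then $S\setminus V$ is connected, since the closure of every other component meets $K$. For components $U,V$ of $S\setminus K$, possibly equal, and a homeomorphism $g$, it follows that
\begin{equation}\label{eq:ping}
gK\subset U\ \text{ and }\ g^{-1}K\subset V\quad\Longrightarrow\quad g(S\setminus V)\subset U.
\end{equation}
Indeed, $g(S\setminus V)$ is connected, misses $K$, and contains $gK$.

Let $a$ and $b$ be ends, possibly equal. A sequence of homeomorphisms $(g_n)$ \emph{runs from $b$ to $a$} if $g_nK\to a$ and $g_n^{-1}K\to b$ for all $K$.

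\begin{remark}\label{rem:curves}
A homeomorphism $t$ is a topological translation if and only if $(t^n)$ runs between two distinct ends. One implication holds because curves are compact. For the other, let $U$ be a complementary component of a compact connected subsurface, facing $a$ but not $b$. For large $n$ we have $t^n(\partial K)\subset U$. The closed, connected, non-compact set $S\setminus U$ then misses the boundary of the compact set $t^nK$, so it misses $t^nK$. Thus $t^nK\to a$, and likewise $t^{-n}K\to b$. Note also that $t$ fixes $a$ and $b$, as they are the limits of an orbit.
\end{remark}

\begin{lemma}\label{lem:runs}
Suppose that $(g_n)$ runs from $b$ to $a$.
\begin{enumerate}
\item We have $g_nC\to a$ for every compact $C\subset E\setminus\{b\}$.
\item If every $g_n$ fixes $a$, then every clopen set $W\subset E$ containing $a$ and $b$ is homeomorphic to $E$.
\end{enumerate}
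\end{lemma}

\begin{proof}
(1) Let $U$ and $V$ be the components of $S\setminus K$ facing $a$ and $b$. Take $K$ so large that $U^*$ lies in a given neighborhood of $a$ and $V^*$ misses $C$. For large $n$, \eqref{eq:ping} gives $g_n(S\setminus V)\subset U$, and so $g_nC\subset U^*$.

(2) Let $C=E\setminus W$. The copies $g_nC$ avoid $a$ and converge to $a$ by (1), so $C$ recurs at $a$ in $W$. By Lemma~\ref{lem:absorb}, $W\setminus\{a\}\cong(W\setminus\{a\})\sqcup C=E\setminus\{a\}$. Now apply~\eqref{eq:onepoint}.
\end{proof}

\begin{lemma}\label{lem:translatable}
If $S$ is translatable, there are a clopen partition $E=A\sqcup B$, points $a\in A$ and $b\in B$, and a clopen set $C\subset E$, possibly empty, with $A\setminus\{a\}\cong B\setminus\{b\}\cong\N\times C$.
\end{lemma}

\begin{proof}
Let $(t^n)$ run from $b$ to $a\neq b$, and take any clopen partition with $a\in A$ and $b\in B$. By Lemma~\ref{lem:runs}(1), $t^nA\to a$ and $t^{-n}B\to b$. After replacing $t$ by a power, $tA\subset A$, and hence $t^{-1}B\subset B$. Put $C=A\setminus tA$, so that $t^{-1}C=B\setminus t^{-1}B$. Then $A\setminus\{a\}=\bigsqcup_{n\geq0}t^nC$ and $B\setminus\{b\}=\bigsqcup_{n\geq1}t^{-n}C$.
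\end{proof}

\subsection{Groups acting properly discontinuously}

An action of $G$ on $S$ by homeomorphisms is \emph{properly discontinuous} if $G_K=\{g\in G: gK\cap K\neq\emptyset\}$ is finite for every $K$. In that case $G$ is countable, being the union of the sets $G_K$ along an exhaustion of $S$.

\begin{lemma}\label{lem:proper}
Let $G$ be an infinite group acting properly discontinuously on $S$.
\begin{enumerate}
\item Some sequence in $G$ runs from an end $b$ to an end $a$.
\item If there is such a sequence with $a\neq b$, then $G$ contains a topological translation.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation. Suppose that the $g_n\in G$ are distinct, and that $g_np\to a$ and $g_n^{-1}p\to b$ in $S\cup E$ for some $p\in S$. For every $K$ containing $p$, the connected set $g_nK$ is eventually disjoint from $K$. So $a$ is an end, and $g_nK$ eventually lies, together with $g_np$, in the component of $S\setminus K$ facing $a$. The same holds for $g_n^{-1}$ and $b$. As $K$ can be arbitrarily large, $(g_n)$ runs from $b$ to $a$. Part (1) now follows from the compactness of $S\cup E$.

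For (2), choose $K$ such that the components $U$ and $V$ facing $a$ and $b$ are different. Choose a term $t$ of the sequence with $tK\subset U$ and $t^{-1}K\subset V$. By~\eqref{eq:ping}, applied to $t$ and $t^{-1}$, we have $tU\subset U$ and $t^{-1}V\subset V$. Fix $p\in K$. Then $t^np\in U$ and $t^{-n}p\in V$ for all $n\geq1$, and in particular $t$ has infinite order. Let $\gamma$ be a path from $p$ to $tp$. The connected set $\bigcup_{n\geq N}t^n\gamma$ misses any given compact set once $N$ is large, so $t^np$ converges to an end, which lies in $U^*$. Likewise $t^{-n}p$ converges to an end in $V^*$. By the observation, $(t^n)$ runs between these two distinct ends.
\end{proof}

\section{Geometrical preliminaries}\label{sec:geo}

A \emph{translation structure} on a surface is a maximal atlas, with translations as transition maps, on the complement of a discrete set of points that are cone points of the resulting flat metric. It extends over these points to a Riemann surface structure; see~\cite{DHV} for background. As in~\cite{ARSVW}, $\Isom(M)$ is the group of homeomorphisms that preserve the set of cone points and are orientation-preserving Euclidean isometries in the charts. Its elements are holomorphic. Those that are translations in the charts form the subgroup $\Trans(M)$. The following fact is classical.

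\begin{lemma}\label{lem:isom}
For every translation structure $M$ on $S$, the group $\Isom(M)$ acts properly discontinuously.
\end{lemma}

\begin{proof}
Since $\pi_1(S)$ is not abelian, uniformization gives $M=\mathbb{H}^2/\Lambda$ as a Riemann surface, with $\Lambda<\mathrm{PSL}(2,\R)$ discrete and non-abelian. Then $\Isom(M)\leq N/\Lambda$, where $N$ is the normalizer of $\Lambda$. Fix two non-commuting elements of $\Lambda$. As $\Lambda$ is discrete, an element of $N$ close enough to the identity commutes with both. It is then trivial, because non-trivial elements of $\mathrm{PSL}(2,\R)$ have abelian centralizers. So $N$ is discrete. Hence it acts properly discontinuously on $\mathbb{H}^2$, and $N/\Lambda$ does so on $M$.
\end{proof}

We use two standard surgeries.
\begin{itemize}
\item \emph{Gluing along slits.} Cut two translation surfaces along horizontal unit segments without cone points, and glue the upper side of each cut to the lower side of the other by a translation. This creates two cone points of angle $4\pi$.
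\item \emph{Adding a handle.} Remove the interior of an embedded Euclidean square without cone points, and glue opposite sides of the hole by translations. The four corners become one cone point of angle $4\cdot\frac{3\pi}{2}=6\pi$.
\end{itemize}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:restriction}}

Since $E$ is not self-similar, Lemma~\ref{lem:selfsimilar} says that
\begin{equation}\label{eq:small}
\text{every end has a neighborhood in $E$ that contains no copy of $E$.}
\end{equation}

\subsubsection*{Step 1: $G$ contains a topological translation}
By Lemma~\ref{lem:proper}(1), some sequence $(g_n)$ in $G$ runs from an end $b$ to an end $a$. For $h\in G$, the sequence $(hg_n)$ runs from $b$ to $ha$. If $G$ contained no topological translation, Lemma~\ref{lem:proper}(2) would give $ha=b$ for all $h$. Then $a=b$, and $G$ fixes this end. By Lemma~\ref{lem:runs}(2), all its clopen neighborhoods would be homeomorphic to $E$, contrary to~\eqref{eq:small}.

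Thus $S$ is translatable. From now on, $t\in G$ is a topological translation, and $(t^n)$ runs from $b$ to $a\neq b$.

\subsubsection*{Step 2: $G$ preserves $\{a,b\}$}
Suppose not. After possibly replacing $t$ by $t^{-1}$, we have $ha\notin\{a,b\}$ for some $h\in G$. The ends $t^{-n}ha$ differ from $b$, and they converge to $b$ by Lemma~\ref{lem:runs}(1). So for any open neighborhood $W\subset E$ of $b$, there is $f\in G$ with $fa\in W\setminus\{b\}$. Choose disjoint clopen sets $A\ni a$ and $B\ni b$ so small that $fA$ and $B$ are disjoint subsets of $W$. By Lemma~\ref{lem:runs}(2),
\[
E\cong A\sqcup B\cong fA\sqcup B\subset W.
\]
As $W$ was arbitrary, this contradicts~\eqref{eq:small}.

\subsubsection*{Step 3: $\langle t\rangle$ has finite index}
Take $K$ so large that it meets $tK$ and that different components of $S\setminus K$ face $a$ and $b$. The set $L=\bigcup_{n\in\Z}t^nK$ is connected and accumulates at both $a$ and $b$. By Step~2, the same is true of $hL$ for every $h\in G$, so $hL$ meets $K$. This means that $ht^n\in G_K$ for some $n$. Hence $G=G_K\langle t\rangle$, and $G_K$ is finite. \qed

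\subsection{Proof of Theorem~\ref{thm:blueprint}}

Every closed set $C\subset E$ is the end space of a locally finite rooted tree $T(C)$. To see this, embed $C$ in $\{0,1\}^{\N}$ and take the subtree of the binary tree spanned by the root and the finite prefixes of elements of $C$.

Suppose that $\Gamma$ is obtained from a connected, locally finite graph $\Gamma_0$ by attaching a tree $T(C_v)$, by its root, at each vertex $v$. Every end of $\Gamma$ is represented by a ray, and every ray has a tail in $\Gamma_0$ or in one of the trees. The trees create no new paths between vertices of $\Gamma_0$, and each is cut off by a single vertex. Therefore $E(\Gamma)$ consists of the ends of $\Gamma_0$ together with pairwise disjoint clopen copies of the spaces $C_v$.

In all three cases below, $G$ acts by left multiplication, carrying the attached trees along. This action is free on the vertices.

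\subsubsection*{Case (1)}
Let $E\setminus\{x\}=X=\bigsqcup_nC_n$ be as in Lemma~\ref{lem:selfsimilar}. Let $(s_n)_{n\in\N}$ be a sequence in $G\setminus\{1\}$ that takes each value infinitely often. Let $\Gamma_0$ have vertex set $G\times\N$, with $(g,n)$ joined to $(g,n+1)$ and to $(gs_n,n)$. All degrees are at most $4$, and for every $N$ the vertices $(g,n)$ with $n\geq N$ span a connected subgraph. A finite set of vertices $F$ misses one of these subgraphs, and it meets only finitely many of the rays $\{g\}\times\N$. So one component of $\Gamma_0\setminus F$ contains all but finitely many vertices, and $\Gamma_0$ has exactly one end.

Attach $T(C_n)$ at each vertex $(g,n)$ to obtain $\Gamma$. The complement in $E(\Gamma)$ of the end of $\Gamma_0$ is $G\times X\cong X$. By~\eqref{eq:onepoint}, $E(\Gamma)\cong E$.

\subsubsection*{Case (2)}
Let $E=A\sqcup B$ and $C$ be as in Lemma~\ref{lem:translatable}. Let $\Gamma_0$ be the Cayley graph of $G$ for a finite generating set. It has exactly two ends~\cite[Satz~V]{Hop}, so its vertices split into two infinite sets joined by finitely many edges. Attach $T(C)$ at every vertex to obtain $\Gamma$. The same finitely many edges split $E(\Gamma)$ into two clopen sets. Each contains one end of $\Gamma_0$, and removing this end leaves $\N\times C$. By~\eqref{eq:onepoint}, the two sets are homeomorphic to $A$ and $B$.

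\subsubsection*{Case (3)}
Let $T=T(E)$. Obtain $\Gamma$ from $G\times T$ by joining $(g,v)$ to $(h,v)$ for every vertex $v$ and all $g\neq h$. For a finite set $F$ of vertices of $T$, the components left after deleting $G\times F$ from $\Gamma$ are spanned by the sets $G\times U$, where $U$ is a component left after deleting $F$ from $T$. As $G$ is finite, $E(\Gamma)\cong E(T)\cong E$. \qed

\subsection{Proof of Theorem~\ref{thm:surface}}

Fix a vertex $o$ of the blueprint $\Gamma$.

\subsubsection*{Vertex surfaces}
For a vertex $v$ of degree $d$, take the torus $\R^2/(10d\,\Z)^2$ and mark the $d$ slits
\[
[2k,2k+1]\times\{0\},\qquad 0\leq k<d.
\]
Label the slits bijectively by the edges at $v$. As $G$ acts freely on the vertices, we can do this for one vertex in each orbit and transport the labels by $G$. If $v$ lies in the orbit $Go$, also add a handle at the square $Q=[-2,-1]^2$, and let $\sigma_v$ be the segment from $(-1,-1)$ to $(0,0)$; see Figure~\ref{fig:vertex}. Call the resulting closed surface $M_v$.

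\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\filldraw[fill=black!12] (-2,-2) rectangle (-1,-1);
\node at (-1.5,-1.5) {$Q$};
\foreach \k in {0,2,4}{
  \draw[very thick] (\k,0) -- ++(1,0);
  \fill (\k,0) circle (2pt);
  \fill (\k,0) ++(1,0) circle (2pt);
}
\draw[dashed] (-1,-1) -- (0,0);
\node at (-.85,-.3) {$\sigma_v$};
\end{tikzpicture}
\caption{Part of $M_v$ for a vertex $v\in Go$ of degree $3$.}
\label{fig:vertex}
\end{figure}

\subsubsection*{Gluings}
For every edge $\{v,w\}$, glue $M_v$ to $M_w$ along the two slits labeled by that edge. The result is a connected translation surface $M$. Its cone points are the endpoints of the slits, of angle $4\pi$, and one point of angle $6\pi$ for each $v\in Go$. For $g\in G$, the maps $M_v\to M_{gv}$ given by the identity in coordinates respect the gluings. This embeds $G$ in $\Trans(M)$.

\begin{lemma}
We have $E^g(M)=E(M)\cong E(\Gamma)$.
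\end{lemma}

\begin{proof}
Let $P_v\subset M$ be the complement of the slits in $M_v$. It is connected and has positive genus. The closures $\overline{P_v}$ are compact and form a locally finite cover of $M$. Two of them meet exactly when their vertices are adjacent, and no three meet. Hence, for a finite set $F$ of vertices, the unbounded components of $M\setminus\bigcup_{v\in F}\overline{P_v}$ correspond to the infinite components left after deleting $F$ from $\Gamma$. This correspondence is compatible with enlarging $F$, so $E(M)\cong E(\Gamma)$. Each of these components contains some $P_v$, so every end is accumulated by genus.
\end{proof}

\begin{lemma}\label{lem:rigid}
We have $\Isom(M)=G$.
\end{lemma}

\begin{proof}
We claim that the segments $\sigma_v$ are the only paths of length at most $\sqrt2$ from a point of angle $6\pi$ to a point of angle $4\pi$. Until it first meets a slit, such a path stays in one $M_v$ with $v\in Go$. The part of this initial piece after its last visit to $\partial Q$ is a path in the flat torus from $Q$ to a slit. Along it both coordinates change by at least $1$, and they both change by exactly $1$ only if it goes from $(-1,-1)$ to $(0,0)$. So this part is $\sigma_v$, and it is the whole path.

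An isometry $f$ preserves lengths and cone angles. By the claim, it maps $\sigma_o$ to $\sigma_{go}=g\sigma_o$ for some $g\in G$, preserving the initial point. Then $g^{-1}f$ is holomorphic and fixes $\sigma_o$ pointwise, so $f=g$.
\end{proof}

Together, these two lemmas prove Theorem~\ref{thm:surface}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $M$ be a translation structure on $S$. By Lemma~\ref{lem:isom}, $\Isom(M)$ acts properly discontinuously, so it is countable. By Theorem~\ref{thm:restriction}, it is virtually cyclic in case (2) and finite in case (3).

Conversely, let $G$ belong to the class listed for $S$. Theorem~\ref{thm:blueprint} gives a blueprint for $G$ with end space $E$, its part (3) covering the finite groups in all three cases. Theorem~\ref{thm:surface} then gives a translation surface $M$ with $\Isom(M)\cong G$ and $E^g(M)=E(M)\cong E$. By Theorem~\ref{thm:classification}, $M$ is homeomorphic to $S$. \qed

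\begin{remark}
All our cuts follow the integer grid. So every group in Theorem~\ref{thm:main} is realized by a square-tiled surface with $\Isom(M)=\Trans(M)$ and with cone angles $4\pi$ and $6\pi$ only. In particular, the realization of all countable groups by square-tiled surfaces in~\cite{HM} extends from the one-ended surface to every $S$ with self-similar end space and no planar ends.
\end{remark}

\end{document}
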